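\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\AW}{\mathcal{AW}}
\newcommand{\PiM}{\Pi^{\mathrm M}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\title{A closed formula for martingale rearrangements on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a coupling between two probability measures on the real line in the convex order, and look for a nearest martingale coupling with the same marginals in adapted Wasserstein distance. Under a barycentre dispersion assumption, Wiesel obtained such a martingale rearrangement from a discrete algorithm and a passage to the limit. Jourdain and Margheriti then constructed one directly, by means of lifted couplings. We give a short proof of their result. From each conditional distribution function we subtract an explicit probability density, multiplied by the error in the barycentre. The marginal constraint, the martingale property and the optimality are then read off the formula, and the lifted statement follows at once. We end with the case of the Hoeffding-Fr\'echet coupling.
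\end{abstract}

\section{Introduction}

Let $\mu$ and $\nu$ belong to $\mathcal P_1(\R)$, the space of probability measures on $\R$ with a finite first moment, and let $\Pi(\mu,\nu)$ be the set of their couplings. Every $\pi\in\Pi(\mu,\nu)$ can be written $\pi(dx,dy)=\mu(dx)\,\pi_x(dy)$, and we always choose the kernel so that $\pi_x\in\mathcal P_1(\R)$ for every $x$. The martingale couplings are those for which $\pi_x$ has mean $x$ for $\mu$-almost every $x$. They form a set $\PiM(\mu,\nu)$, which by Strassen's theorem \cite{St65} is nonempty exactly when $\mu\le_{cx}\nu$, meaning that $\int f\,d\mu\le\int f\,d\nu$ for all convex $f$.

With $\W_1$ the usual Wasserstein distance on $\mathcal P_1(\R)$, the adapted Wasserstein distance between $\pi,\pi'\in\Pi(\mu,\nu)$ is
\begin{equation}\label{eq:AW}
\AW_1(\pi,\pi')=\inf_{\chi\in\Pi(\mu,\mu)}\int_{\R\times\R}\left(|x-x'|+\W_1(\pi_x,\pi'_{x'})\right)\chi(dx,dx').
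\end{equation}
A \emph{martingale rearrangement} of $\pi$ is a minimiser of $\AW_1(\pi,\cdot)$ over $\PiM(\mu,\nu)$. As this set need not be compact for $\AW_1$, the existence of a minimiser requires an argument.

The notion comes from Wiesel's proof \cite{Wi23} that the one dimensional martingale optimal transport problem is continuous in its marginals. That problem originates in model-free option pricing \cite{BHP13,GHT14}. Its continuity was established independently by Backhoff-Veraguas and Pammer \cite{BP22}. We refer to \cite{BJMP22} for the approximation of martingale couplings in the adapted topology, and to \cite{MW26} for a recent way of correcting barycentres in higher dimension under a density condition.

Let us introduce the conditional barycentre of $\pi$ and its gap to the identity:
\begin{equation}\label{eq:bg}
b(x)=\int_\R y\,\pi_x(dy),\qquad g(x)=x-b(x).
\end{equation}
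Wiesel observed that $\AW_1(\pi,M)\ge\int|g|\,d\mu$ for all $M\in\PiM(\mu,\nu)$. He proved \cite[Proposition 2.4]{Wi23} that this bound is attained when $\mu\le_{cx}\nu$ and $\pi$ satisfies the \emph{barycentre dispersion assumption}
\begin{equation}\label{eq:BDA}
\forall a\in\R,\quad\int_{[a,+\infty)}g(x)\,\mu(dx)\le0.
\end{equation}
The main result of Jourdain and Margheriti \cite[Proposition 2.5 and Corollary 2.6]{JM22} is a direct construction, under the same hypotheses, of a martingale coupling which attains the bound, together with a version for the lifted couplings of Beiglb\"ock and Juillet \cite{BJ21}.\footnote{Statement numbers and descriptions of proofs refer to the arXiv versions of \cite{Wi23} and \cite{JM22}, for the latter that of January 2021.}

In Section \ref{sec:main} we prove this result, in both its regular and its lifted form, with a different and simpler construction. Our rearrangement $M$ is given by
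\[
M_x((-\infty,y])=\pi_x((-\infty,y])-g(x)H_x(y),
\]
where $H_x$ is an explicit probability density. We keep two ideas from the earlier proofs. Exchanging mass between a conditional law whose mean is too small and one whose mean is too large is due to Wiesel. Choosing the pairs through an ordered coupling of the positive and negative parts of the gap is due to Jourdain and Margheriti \cite{JM20,JM22}. What is new is the form of the exchange, which is linear in the gap and can be averaged over any such coupling. In Section \ref{sec:HF} we apply the formula to the Hoeffding-Fr\'echet coupling and compare the outcome with the couplings of \cite{JM20}.

Apart from disintegration, the proof uses only the following classical facts. Here $F_\eta(y)=\eta((-\infty,y])$ is the distribution function of a probability measure $\eta$ on $\R$, and $F_\eta^{-1}(u)=\inf\{y:F_\eta(y)\ge u\}$ is its quantile function.
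\begin{enumerate}[(1)]
\item\label{it:cdf} The minimum and the maximum of two distribution functions are distribution functions (this is the lattice property of the stochastic order, see e.g.\ \cite{KR00}). By dominated convergence, so is any mixture of distribution functions.
\item\label{it:kernel} A family $(\eta_x)_{x\in\R}$ of probability measures is a kernel iff $(x,y)\mapsto F_{\eta_x}(y)$ is Borel.
\item\label{it:quantile} The Lebesgue measure $\lambda$ on $(0,1)$ is mapped to $\eta$ by $F_\eta^{-1}$. If $\eta([a,+\infty))\le\eta'([a,+\infty))$ for all $a\in\R$, then $F_\eta^{-1}\le F_{\eta'}^{-1}$.
\item For $\eta,\eta'\in\mathcal P_1(\R)$,
\begin{equation}\label{eq:W1}
\int_\R y\,\eta'(dy)-\int_\R y\,\eta(dy)=\int_\R(F_\eta-F_{\eta'})(y)\,dy\quad\text{and}\quad\W_1(\eta,\eta')=\int_\R|F_\eta-F_{\eta'}|(y)\,dy.
\end{equation}
\end{enumerate}

\section{Rearranging a coupling under the barycentre dispersion assumption}\label{sec:main}

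\subsection{The lower bound for regular and lifted couplings}

In the terminology of \cite{BJ21,JM22}, a \emph{lifted coupling} between $\mu$ and $\nu$ is a measure
\[
\widehat\pi(du,dx,dy)=\lambda(du)\,\delta_{F_\mu^{-1}(u)}(dx)\,p_u(dy),
\]
where $(p_u)_{u\in(0,1)}$ is a probability kernel with $\int_0^1p_u\,du=\nu$. We write $\widehat\Pi^{\mathrm M}(\mu,\nu)$ for the set of those such that $p_u$ has mean $F_\mu^{-1}(u)$ for almost every $u$. Two lifted couplings with kernels $p$ and $p'$ are at distance
\begin{equation}\label{eq:AWlift}
\widehat{\AW}_1(\widehat\pi,\widehat\pi')=\inf_{\chi\in\Pi(\lambda,\lambda)}\int_{(0,1)^2}\left(|u-u'|+|F_\mu^{-1}(u)-F_\mu^{-1}(u')|+\W_1(p_u,p'_{u'})\right)\chi(du,du').
\end{equation}
Each $\pi\in\Pi(\mu,\nu)$ has a lift $\iota(\pi)$, with kernel $p_u=\pi_{F_\mu^{-1}(u)}$. By \ref{it:quantile}, $\iota$ maps $\PiM(\mu,\nu)$ into $\widehat\Pi^{\mathrm M}(\mu,\nu)$.

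The two bounds below come from \cite[Lemma 2.1]{Wi23} and \cite[Lemma 2.2]{JM22}. We include their proof.

\begin{lemma}\label{lem:lower}
Let $\mu,\nu\in\mathcal P_1(\R)$ and $\pi\in\Pi(\mu,\nu)$. For all $M'\in\PiM(\mu,\nu)$ and $\widehat M'\in\widehat\Pi^{\mathrm M}(\mu,\nu)$,
\[
\AW_1(\pi,M')\ge\int_\R|g|\,d\mu\quad\text{and}\quad\widehat{\AW}_1(\iota(\pi),\widehat M')\ge\int_\R|g|\,d\mu.
\]
\end{lemma}
\begin{proof}
If $\eta\in\mathcal P_1(\R)$ has mean $x'$, then by \eqref{eq:W1},
\[
|x-x'|+\W_1(\pi_x,\eta)\ge|x-x'|+|x'-b(x)|\ge|g(x)|.
\]
Hence the integrand in \eqref{eq:AW} is $\chi$-almost everywhere at least $|g(x)|$, and the one in \eqref{eq:AWlift} is at least $|g(F_\mu^{-1}(u))|$. Both of these integrate to $\int|g|\,d\mu$.
\end{proof}

\subsection{A closed formula for a martingale rearrangement}\label{sec:formula}

We first describe the two earlier constructions. For finitely supported $\pi$, Wiesel \cite{Wi23} repeatedly swaps mass between atoms of two conditional laws, until all barycentres are correct. He reaches the general case by discretising $\pi$ and taking a limit of averages of the resulting couplings. Jourdain and Margheriti \cite{JM22} lift $\pi$ and build an almost everywhere involution of $(0,1)$, which pairs each quantile level with a single partner. For each pair they swap the lower tail of one conditional law with the upper tail of the other. The size of the tails is the root of a nonlinear equation, and they show that it depends measurably on the pair. They then verify the second marginal by changes of variables, and return from the lifted level to the regular one.

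We work on $\R$ and with distribution functions throughout. Let $\mu,\nu\in\mathcal P_1(\R)$ have the same mean, as is the case when $\mu\le_{cx}\nu$, and let $\pi\in\Pi(\mu,\nu)$ satisfy \eqref{eq:BDA}. We abbreviate $F_{\pi_x}$ to $F_x$. In view of \eqref{eq:W1}, subtracting $g(x)$ times a probability density from $F_x$ brings the mean to $x$ at cost exactly $|g(x)|$. We only have to choose the densities so that the results are distribution functions and the corrections cancel when integrated against $\mu$.

The function $g$ is $\mu$-integrable with integral $0$, so we may set $c=\int g^+\,d\mu=\int g^-\,d\mu$. If $c=0$, then $\pi$ is a martingale coupling and we take $M=\pi$. Otherwise, consider the probability measures
\[
\mu_+(dx)=\frac1c\,g^+(x)\,\mu(dx)\quad\text{and}\quad\mu_-(dx)=\frac1c\,g^-(x)\,\mu(dx).
\]
Assumption \eqref{eq:BDA} says that $\mu_+([a,+\infty))\le\mu_-([a,+\infty))$ for all $a$. By \ref{it:quantile}, the image $Q$ of $\lambda$ under $(F_{\mu_+}^{-1},F_{\mu_-}^{-1})$ is a coupling of $\mu_+$ and $\mu_-$ concentrated on
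\[
S=\{(x,z)\in\R^2\mid b(x)<x\le z<b(z)\}.
\]
For $(x,z)\in S$ we put
\begin{equation}\label{eq:h}
D(x,z)=\int_\R(F_x-F_z)^+(y)\,dy\quad\text{and}\quad h_{x,z}=\frac{(F_x-F_z)^+}{D(x,z)}.
\end{equation}
The next lemma, whose proof closes this section, shows that this one density corrects both $\pi_x$ and $\pi_z$.

\begin{lemma}\label{lem:pair}
For $(x,z)\in S$, the function $h_{x,z}$ is a well defined probability density on $\R$, and both $F_x-g(x)h_{x,z}$ and $F_z-g(z)h_{x,z}$ are distribution functions.
\end{lemma}

We now average over the partner of each point. Disintegrate $Q$ in both directions,
\[
Q(dx,dz)=\mu_+(dx)\,Q^+_x(dz)=\mu_-(dz)\,Q^-_z(dx).
\]
Let $A^+$ be the Borel set of those $x$ such that $(x,z)\in S$ for $Q_x^+$-almost every $z$, and let $A^-$ be the Borel set of those $z$ such that $(x,z)\in S$ for $Q_z^-$-almost every $x$. Then $g>0$ on $A^+$ and $g<0$ on $A^-$. Since $Q(S)=1$, we have $\mu_+(A^+)=\mu_-(A^-)=1$, so that $g$ vanishes $\mu$-almost everywhere outside $A^+\cup A^-$. Set
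\begin{equation}\label{eq:H}
H_x=\int_\R h_{x,z}\,Q_x^+(dz)\quad\text{for }x\in A^+,\qquad H_z=\int_\R h_{x,z}\,Q_z^-(dx)\quad\text{for }z\in A^-,
\end{equation}
and $H_x=0$ for $x\notin A^+\cup A^-$. Finally, define $M(dx,dy)=\mu(dx)\,M_x(dy)$ by
\begin{equation}\label{eq:M}
\boxed{\,F_{M_x}=F_x-g(x)H_x.\,}
\end{equation}

\begin{proposition}\label{prop:main}
Let $\mu,\nu\in\mathcal P_1(\R)$ have the same mean and let $\pi\in\Pi(\mu,\nu)$ satisfy \eqref{eq:BDA}. Then $M$ is well defined, belongs to $\PiM(\mu,\nu)$, and satisfies $\W_1(\pi_x,M_x)=|g(x)|$ for $\mu$-almost every $x$. It is a martingale rearrangement of $\pi$, and
\[
\inf_{M'\in\PiM(\mu,\nu)}\AW_1(\pi,M')=\AW_1(\pi,M)=\int_\R\W_1(\pi_x,M_x)\,\mu(dx)=\int_\R\left|x-\int_\R y\,\pi_x(dy)\right|\mu(dx).
\]
\end{proposition}

Choosing $\chi(du,du')=\lambda(du)\,\delta_u(du')$ in \eqref{eq:AWlift} and using Lemma \ref{lem:lower}, we obtain the lifted statement.

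\begin{corollary}\label{cor:lift}
Under the same hypotheses, $\iota(M)$ belongs to $\widehat\Pi^{\mathrm M}(\mu,\nu)$ and
\[
\inf_{\widehat M'\in\widehat\Pi^{\mathrm M}(\mu,\nu)}\widehat{\AW}_1(\iota(\pi),\widehat M')=\widehat{\AW}_1(\iota(\pi),\iota(M))=\int_0^1\W_1\left(\pi_{F_\mu^{-1}(u)},M_{F_\mu^{-1}(u)}\right)du=\int_0^1|g(F_\mu^{-1}(u))|\,du.
\]
\end{corollary}

\begin{remark}
Assumption \eqref{eq:BDA} serves only to produce $Q$. The proofs below apply unchanged to any $Q\in\Pi(\mu_+,\mu_-)$ concentrated on the larger set
\[
\{(x,z)\mid g(x)>0>g(z)\text{ and }D(x,z)\ge|g(x)|\vee|g(z)|\},
\]
taken in place of $S$. This covers, for instance, $\mu=\frac12(\delta_{-1}+\delta_1)$ with $\pi_{-1}=\delta_0$ and $\pi_1=\frac12(\delta_{-2}+\delta_2)$, for which \eqref{eq:BDA} fails but $g(1)=-g(-1)=D(1,-1)=1$. That \eqref{eq:BDA} is not necessary was already pointed out in \cite{Wi23}.
\end{remark}

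\begin{proof}[Proof of Proposition \ref{prop:main}]
The case $c=0$ is trivial, so let $c>0$.

\textbf{Step 1: $(M_x)_{x\in\R}$ is a probability kernel.} On $A^+$ and on $A^-$, the right-hand side of \eqref{eq:M} is a mixture of the distribution functions of Lemma \ref{lem:pair}, and elsewhere it equals $F_x$. It is therefore a distribution function by \ref{it:cdf}. It is Borel in $(x,y)$ by \ref{it:kernel} and Tonelli's theorem, applied in \eqref{eq:h} and \eqref{eq:H}.

\textbf{Step 2: the second marginal is $\nu$.} For every $y\in\R$, \eqref{eq:H} gives
\[
\int_\R g^+(x)H_x(y)\,\mu(dx)=c\int_Sh_{x,z}(y)\,Q(dx,dz)=\int_\R g^-(z)H_z(y)\,\mu(dz).
\]
These integrals are finite because $|g(x)|H_x=|F_x-F_{M_x}|\le1$. Hence $\int F_{M_x}(y)\,\mu(dx)=\int F_x(y)\,\mu(dx)=F_\nu(y)$. In particular $M_x\in\mathcal P_1(\R)$ for $\mu$-almost every $x$.

\textbf{Step 3: mean and cost.} For $\mu$-almost every $x$, either $g(x)=0$ or $H_x$ is a probability density. In both cases \eqref{eq:W1} yields
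\[
\int_\R y\,M_x(dy)=b(x)+g(x)\int_\R H_x(y)\,dy=x\quad\text{and}\quad\W_1(\pi_x,M_x)=|g(x)|\int_\R H_x(y)\,dy=|g(x)|.
\]
Thus $M\in\PiM(\mu,\nu)$. The choice $\chi(dx,dx')=\mu(dx)\,\delta_x(dx')$ in \eqref{eq:AW} gives
\[
\AW_1(\pi,M)\le\int_\R\W_1(\pi_x,M_x)\,\mu(dx)=\int_\R|g|\,d\mu,
\]
which is the lower bound of Lemma \ref{lem:lower}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:pair}]
By \eqref{eq:W1} and the definition of $S$,
\[
+\infty>\W_1(\pi_x,\pi_z)\ge D(x,z)\ge b(z)-b(x)\ge|g(x)|+|g(z)|>0.
\]
So $h_{x,z}$ is a probability density, and $s=g(x)/D(x,z)$ and $t=-g(z)/D(x,z)$ lie in $[0,1]$. Since $(F_x-F_z)^+=F_x-(F_x\wedge F_z)=(F_x\vee F_z)-F_z$, we have
\[
F_x-g(x)h_{x,z}=(1-s)F_x+s\,(F_x\wedge F_z)\quad\text{and}\quad F_z-g(z)h_{x,z}=(1-t)F_z+t\,(F_x\vee F_z).
\]
Both are distribution functions by \ref{it:cdf}.
\end{proof}

\section{The case of the Hoeffding-Fr\'echet coupling}\label{sec:HF}

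Let $\mu,\nu\in\mathcal P_1(\R)$ satisfy $\mu\le_{cx}\nu$, and let $\pi^{HF}$ be their Hoeffding-Fr\'echet coupling, the law of $(F_\mu^{-1},F_\nu^{-1})$ under $\lambda$. It is known to satisfy \eqref{eq:BDA} \cite[Lemma 2.3]{Wi23}. Indeed, with $r=\mu((-\infty,a))$, the integral in \eqref{eq:BDA} equals $\int_r^1(F_\mu^{-1}-F_\nu^{-1})\,d\lambda$. This vanishes if $r\in\{0,1\}$. Otherwise it is nonpositive, because for $k=F_\nu^{-1}(r)$,
\[
\int_r^1(F_\mu^{-1}-k)\,d\lambda\le\int_\R(x-k)^+\,\mu(dx)\le\int_\R(y-k)^+\,\nu(dy)=\int_r^1(F_\nu^{-1}-k)\,d\lambda.
\]
Proposition \ref{prop:main} therefore provides an explicit martingale rearrangement of $\pi^{HF}$, whether or not $\mu$ has atoms. Like the construction of \cite{JM20}, it does not rely on Strassen's theorem, and so reproves it in dimension one.

Suppose that $\mu$ has no atoms, so that $\pi^{HF}_x=\delta_{T(x)}$ with $T=F_\nu^{-1}\circ F_\mu$. Then $h_{x,z}$ is the uniform density on $[T(x),T(z))$, and for $x\in A^\pm$ formula \eqref{eq:M} becomes
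\[
M_x=\int_\R\left(\frac{x-T(x)}{T(z)-T(x)}\,\delta_{T(z)}+\frac{T(z)-x}{T(z)-T(x)}\,\delta_{T(x)}\right)Q^\pm_x(dz).
\]
These are the kernels introduced in \cite{JM20}, written in the variable $x=F_\mu^{-1}(u)$. Thus \eqref{eq:M} extends that construction from Dirac masses to arbitrary conditional laws. Our last example, taken from \cite[Section 3.3]{JM22}, has atoms.

\begin{example}
Take $\mu=\frac12(\delta_{-2}+\delta_2)$ and $\nu=\frac16(2\delta_{-4}+\delta_{-1}+\delta_1+2\delta_4)$, so that $\pi^{HF}_{\pm2}=\frac23\delta_{\pm4}+\frac13\delta_{\pm1}$. Here $g(\pm2)=\mp1$, $Q=\delta_{(-2,2)}$ and $D(-2,2)=6$. Since $F_{-2}\ge F_2$, we find
\[
M_{\pm2}=\tfrac56\,\pi^{HF}_{\pm2}+\tfrac16\,\pi^{HF}_{\mp2}=\tfrac59\delta_{\pm4}+\tfrac5{18}\delta_{\pm1}+\tfrac1{18}\delta_{\mp1}+\tfrac19\delta_{\mp4}.
\]
This is the kernel that Jourdain and Margheriti exhibit by hand for these marginals. It differs from the one produced by swapping tails, which moves mass only between $-4$ and $4$.
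\end{example}

\end{document}
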